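\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bD}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}

\title{On the breakdown of stably stratified flows with isopycnal diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inviscid, continuously stratified fluids with the eddy-induced advection of Gent and McWilliams. Bianchini and Duch\^ene proved local well-posedness and the hydrostatic limit for this model.

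We show that its three-dimensional smooth solutions can break down in finite time, with or without the hydrostatic approximation. Starting from any stably stratified equilibrium, an arbitrarily small force, which is $C^\infty$ up to and including the singular time, makes the velocity gradient blow up at one interior point. The stratification remains uniformly stable. In contrast, planar hydrostatic flows are globally regular for all smooth stably stratified data and all smooth forces, whatever their size.

The singular solution is a cascade of short waves. These oscillate fast enough across isopycnals for the pressure to become a local, lower-order term.
\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible fluid of variable density $\rho$ between a flat bottom and a free surface, governed by
\begin{equation}\label{Euler}
\begin{aligned}
\de_t\rho+(U+U_\star)\cdot\nabla_{x,z}\rho&=0,\\
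\rho\big(\de_tU+((U+U_\star)\cdot\nabla_{x,z})U\big)+\nabla_{x,z}P+g\rho\, e_z&=\rho F,\\
\nabla_{x,z}\cdot U&=0.
\end{aligned}
\end{equation}
Here $x\in\R^d$ is horizontal, $z$ is vertical, $U=(u,w)$ is the velocity, $P$ is the pressure and $F$ is a given force. The bottom is impermeable. The surface has constant pressure and moves with $U+U_\star$. The bolus velocity $U_\star=(u_\star,w_\star)$ of Gent and McWilliams \cite{GM90,GM96} represents unresolved eddies:
\[
u_\star=\kappa\,\de_z\Big(\frac{\nabla_x\rho}{\de_z\rho}\Big),\qquad w_\star=-\kappa\,\nabla_x\cdot\Big(\frac{\nabla_x\rho}{\de_z\rho}\Big),\qquad\kappa>0.
\]
There is no viscosity. The hydrostatic equations result from replacing the vertical momentum equation by $\de_zP+g\rho=0$.

{\em The purpose of this paper is to decide whether the thickness diffusivity $\kappa$, which makes these equations well posed for a short time, also prevents singularities. When smooth forces are allowed, we show that it does so for planar hydrostatic flows and fails to do so in three dimensions.}

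\subsection{The bolus velocity as a regularizing mechanism}
Without diffusivity, the hydrostatic equations can be ill posed near a stable stratification \cite{BCE}. Bianchini and Duch\^ene \cite{BD} showed that any $\kappa>0$ yields local well-posedness in Sobolev spaces for stably stratified data, and they justified the hydrostatic limit. Their theory was extended to layered flows and thin pycnoclines in \cite{Adim,ABD}. All these results are local in time. The authors of \cite{BD} expect the bolus terms in the momentum equation to matter for the large-time behavior. They also note that no singular hydrostatic flow was known in the stably stratified setting.

The global results in the literature use viscosity. This is the case of the theorem of Cao and Titi \cite{CT}, and of its extension by Korn and Titi \cite{KT} to a regularized Gent--McWilliams--Redi parametrization.

\subsection{Systems with two velocities}
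For a single layer and $d=1$, the total velocity $u+u_\star$ solves the viscous shallow water equations. The entropy of Bresch and Desjardins \cite{BrD} then leads to global strong solutions \cite{Haspot,CDNP}. For $d=2$, Huang, Meng and Zhang \cite{HMZ} obtained global strong solutions with large data for a Korteweg system which amounts to the one-layer model with an additional viscosity. One might therefore expect the bolus velocity to regularize the flow for all times. Our planar theorem extends the one-dimensional results to a continuum of coupled layers. Our main theorem shows that the expectation is wrong for inviscid flows with $d=2$.

\subsection{Results on singularities}
For homogeneous hydrostatic flows, blow-up was proved in \cite{CINT,Wong}. The mechanism used here is different and comes from the incompressible porous medium (IPM) equation. C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} obtained IPM singularities with a spatially smooth source by superposing waves, each of which amplifies the next. Alp\"oge, Buckmaster and Coiculescu \cite{ABC} made the source smooth in time as well. Recently Zheng \cite{Zheng} and Dai \cite{Dai} treated the unforced IPM equation. The idea of the cascade is taken from these works. The same holds for its elementary step, in which a slightly tilted wave rotates the next one and amplifies it by the exponential of the inverse tilt; see in particular \cite{Zheng}. We do not use their theorems, and our proof is self-contained.

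\subsection{Plan of the paper}
Section \ref{S.main} gives the equations in isopycnal coordinates and states the results. We construct the hydrostatic singularity in Section \ref{S.hydro} and the non-hydrostatic one in Section \ref{S.nonhydro}. Section \ref{S.planar} deals with planar flows.

\section{Main results}\label{S.main}

\subsection{The model in isopycnal coordinates}
We follow \cite[Section 2.1]{BD}, but keep the full unknowns instead of their deviations from equilibrium. The density $\varrho$ is the vertical coordinate, and $\Omega=\R^d\times(\rho_0,\rho_1)$ with $0<\rho_0<\rho_1$. The isopycnal of density $\varrho$ lies at height $\eta=\int_\varrho^{\rho_1}h\dd\varrho'$ above the bottom. Stable stratification means that the thickness $h$ is positive. Set
\[
v=u-\kappa\nabla\ln h,\qquad D_t=\de_t+v\cdot\nabla,\qquad\psi(\cdot,\varrho)=\int_{\rho_0}^{\rho_1}\min\Big(1,\frac{\varrho'}{\varrho}\Big)h(\cdot,\varrho')\dd\varrho'.
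\]
In dimensionless form, the hydrostatic equations are
\begin{equation}\label{H}
\de_th+\nabla\cdot(hv)=0,\qquad D_tu+\nabla\psi=f.
\end{equation}
Let $\mu\in(0,1]$ be the shallowness parameter and write the pressure as $\int_{\rho_0}^\varrho\varrho'h\dd\varrho'+\mu\Pi$. The non-hydrostatic equations \eqref{Euler} become
\begin{equation}\label{NH}
\begin{gathered}
\de_th+\nabla\cdot(hv)=0,\qquad w=\de_t\eta+u\cdot\nabla\eta-\kappa\Delta\eta,\qquad\Pi|_{\varrho=\rho_0}=0,\\
D_tu+\nabla\psi+\frac\mu\varrho\Big(\nabla\Pi+\frac{\de_\varrho\Pi}{h}\nabla\eta\Big)=f,\qquad D_tw-\frac{\de_\varrho\Pi}{\varrho h}=f_{\rm v}.
\end{gathered}
\end{equation}
The formula for $w$ encodes incompressibility and the condition at the bottom.

Throughout, we fix $\kappa>0$ and an equilibrium $(\bar h,\bar u)$, that is, a pair of smooth functions of $\varrho\in[\rho_0,\rho_1]$ with $\bar h>0$. The state of rest $\bar u=0$ is allowed.

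\subsection{Our main results}

\begin{theorem}\label{T.H}
Let $d=2$, $\varrho_*\in(\rho_0,\rho_1)$, $N\in\mathbb N$ and $\varepsilon>0$. There exist $T<\infty$, a force $f\in C^\infty([0,T]\times\overline\Omega)$ with $\|f\|_{C^N}\le\varepsilon$, and a solution $(h,u)\in C^\infty([0,T)\times\overline\Omega)$ of \eqref{H} with initial data $(\bar h,\bar u)$, such that:
\begin{enumerate}
\item[(i)] $f$, $h-\bar h$ and $u-\bar u$ vanish for $t$ near $0$ and for $|x-t\bar u(\varrho_*)|+|\varrho-\varrho_*|\ge\varepsilon$;
\item[(ii)] $h\ge\frac12\min\bar h$ and $|h-\bar h|+|\nabla h|+|u-\bar u|\le\varepsilon$ on $[0,T)\times\Omega$;
\item[(iii)] the solution extends smoothly to $t=T$ away from one point $(x_*,\varrho_*)$, and
\[
\limsup_{t\nearrow T}\|\nabla u(t)\|_{L^\infty(\Omega)}=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T.NH}
For every $\mu\in(0,1]$, Theorem \ref{T.H} also holds for \eqref{NH}. The force $(f,f_{\rm v})$ has the properties stated for $f$, and $\Pi$ is smooth for $t<T$ and vanishes as in (i).
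\end{theorem}

The solution of Theorem \ref{T.H} is the only smooth solution with these data and this force. Indeed, the difference of two solutions which are equal to the equilibrium up to Sobolev functions satisfies
\[
\tfrac{\rm d}{{\rm d}t}\|(\delta h,\delta u)\|_{L^2(\Omega)}^2+\kappa\|\nabla\delta h\|_{L^2(\Omega)}^2\le C\|(\delta h,\delta u)\|_{L^2(\Omega)}^2 .
\]
By (iii), the solution leaves every Sobolev space in which \cite{BD} proves well-posedness. By (ii), the isopycnals neither overturn nor touch, and the bolus velocity stays small. By (i), the surface and the bottom play no role, so the theorems also hold under a rigid lid and on a horizontal torus.

We stress that a force is used. It extends smoothly beyond $T$, and it can be arbitrarily small in any given $C^N$ norm, but we do not prove blow-up for $f=0$. The next result shows that a smooth force cannot create a singularity in a planar flow.

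\begin{theorem}\label{T.planar}
Let $d=1$. Let $(h_0-\bar h,u_0-\bar u)\in H^\infty(\Omega)$ with $\inf h_0>0$, and let $f\in C^\infty([0,\infty);H^\infty(\Omega))$. Then \eqref{H} has a unique solution with these data such that $(h-\bar h,u-\bar u)\in C^\infty([0,\infty);H^\infty(\Omega))$ and $\inf_{[0,T]\times\Omega}h>0$ for every $T$.
\end{theorem}

When $d=1$, the pair $(h,v)$ solves the hydrostatic equations with no thickness diffusivity and with the viscous term $\kappa h^{-1}\de_x(h\de_xv)$; see \eqref{veq}. Theorem \ref{T.planar} therefore also settles, for $d=1$, the large-time question for that system raised in a footnote of \cite[Section 3]{BD}.

\subsection{Strategy of the proofs}
At small horizontal scales, the equation $\de_th+\nabla\cdot(hu)=\kappa\Delta h$ relaxes so fast that $\kappa\nabla\ln h$ cancels the gradient part of $u$. Formally, $u$ is then transported by its own divergence-free part. For $d=1$ this part is trivial. For $d=2$ one obtains the model of Angenent, Haker and Tannenbaum \cite{AHT,Brenier}, which reduces to the IPM equation when $u$ has a fixed direction.

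This formal limit does not carry singularities over to \eqref{H}. Mass has to be conserved exactly, and the pressure couples layers which move with different velocities, so that a wave in one layer drives waves with other phases in all the others. We deal with both points by writing perturbations in terms of two potentials (Lemma \ref{L.pot}). Mass conservation then holds identically and the pressure perturbation is local. A general wave can be written in this form, to leading order, if it oscillates fast in $\varrho$. We use frequency $\lambda$ in $x$ and $\lambda^2$ in $\varrho$.

The amplitude of such a wave obeys an ordinary differential equation along trajectories, as in the short-wave stability theory of \cite{FV,LH}. Where the gradient of $u$ is nearly symmetric, with a tilt of order $1/L$, the amplitude is multiplied by $e^{cL}$. A wave with $\lambda=\exp(L^{1/2})$ can thus be started by a negligible force. It ends up with a much larger gradient, of tilt $L^{-3}$, and the step can be repeated. Its oscillating errors are removed by iteration. Its averaged errors have low frequency and are left in the force. As in Nash's scheme, the background is mollified at each step so that losses of derivatives do not accumulate.

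\subsection{Notation and conventions}
The operators $\nabla$, $\Delta$ and $\nabla^\perp=(-\de_2,\de_1)$ act on $x$ only. We write $(\nabla u)_{ij}=\de_ju_i$ and $(a\otimes b)y=(b\cdot y)a$. For $\xi\ne0$, $P_\xi=\xi^\perp\otimes\xi^\perp/|\xi|^2$ is the projection on the line orthogonal to $\xi$. The norm $C^k$ is the supremum of all derivatives in $(t,x,\varrho)$ of order at most $k$. We set $H^\infty=\bigcap_sH^s$. Finally, $a\lesssim b$ means $a\le Cb$.

\section{The hydrostatic system}\label{S.hydro}

In Sections \ref{S.hydro} and \ref{S.nonhydro} we take $d=2$, fix $\varrho_*$, and put $h_\star=\frac12\min\bar h$.

\subsection{States and the inductive step}
A {\em state} is a pair $(h,m)$ of smooth functions on $(-\infty,T']\times\overline\Omega$, bounded with all their derivatives, such that $\inf h>0$ and $\de_th+\nabla\cdot m=0$. We set
\[
v=\frac mh,\qquad u=v+\kappa\nabla\ln h,\qquad\cA[h,m]=\de_tu+(v\cdot\nabla)u,\qquad\cF[h,m]=\cA[h,m]+\nabla\psi.
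\]
Every state solves \eqref{H} with $f=\cF[h,m]$. Our task is to make the state singular while this force stays smooth.

\begin{lemma}\label{L.pot}
Let $\Theta,\chi$ be smooth functions vanishing for $\varrho$ near $\rho_0$ and $\rho_1$, and let
\begin{equation}\label{pot}
h'=\Delta\de_\varrho^2\Theta,\qquad m'=\nabla^\perp\chi-\de_t\nabla\de_\varrho^2\Theta.
\end{equation}
Then $\de_th'+\nabla\cdot m'=0$. Adding $h'$ to $h$ changes $\psi$ by $\psi'=-\varrho^{-1}\Delta\Theta$ and $\eta$ by $\eta'=-\Delta\de_\varrho\Theta$.
\end{lemma}
\begin{proof}
For $\psi'$, integrate twice by parts and use $\de_{\varrho'}^2\min(\varrho,\varrho')=-\delta_{\varrho'=\varrho}$. The rest is immediate.
\end{proof}

\begin{definition}\label{D.unstable}
Let $L\ge4$ and $L^{-2}\le\omega\le L^{24}$. A state is {\em $(L,\omega)$-unstable at time $t_0$} if it is defined up to $t_0+(L+2)/\omega$ and the following holds. There are an orthonormal basis $(e_1,e_2)$ and a curve $X$, the {\em centre}, with $\dot X=v(t,X,\varrho_*)$, such that
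\begin{equation}\label{unstable}
|\nabla v-\omega V|+|\nabla u-\omega G|\le\omega L^{-12},\qquad V=e_2\otimes e_1,\quad G=(e_2-Le_1)\otimes e_1,
\end{equation}
at $(t,X(t),\varrho_*)$ for $t_0\le t\le t_0+(L+2)/\omega$.
\end{definition}

\begin{proposition}\label{P.step}
For every integer $N\ge1$ there exist an integer $K$, a number $L_\star$ and constants $(C_k)_{k\ge0}$ with the following property. Let $L\ge L_\star$. Let $(h,m)$ be $(L,\omega)$-unstable at time $t_0$, with centre $X$, and assume
\begin{equation}\label{hyp}
h\ge h_\star,\qquad\|(h,m)\|_{C^K}\le\exp(L^{1/3}).
\end{equation}
Then there are potentials $\Theta,\chi$, defined for $t\le t_0+(L+1)/\omega$ and supported in
\[
\{t>t_0,\ |x-X(t)|+|\varrho-\varrho_*|\le1/L\},
\]
such that $(h_+,m_+)=(h+h',m+m')$ is a state and:
\begin{enumerate}
\item[(a)] it is $(L^3,L^{72})$-unstable at a time $t_+$ with $|\omega(t_+-t_0)-L|<\frac12$, and its centre satisfies $|X_+-X|\le1/L$;
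\item[(b)] $\|\cF[h_+,m_+]-\cF[h,m]\|_{C^N}+\|h'\|_{C^0}+\|\nabla h'\|_{C^0}+\|u_+-u\|_{C^0}\le1/L$;
\item[(c)] $\|(h',m')\|_{C^k}\le C_k\exp(C_kL^{1/2})$ for every $k$.
\end{enumerate}
\end{proposition}

The proof occupies Sections \ref{S.linear}--\ref{S.wave}. There we write
\[
\Lambda=\exp(L^{1/3}),\qquad\lambda=\exp(L^{1/2}),\qquad s=\omega(t-t_0)\in[0,L+1].
\]
For large $L$, any fixed power of $L$ is small compared with $\Lambda$, any fixed power of $\Lambda$ is small compared with $\lambda$, and any fixed power of $\lambda$ is small compared with $e^{L/10}$.

The letter $p$ denotes integers which depend on $N$ and on the order of differentiation considered, {\em but not on $K$}. Constants $C$ may also depend on $K$ and on $\kappa,\rho_0,\rho_1,\varrho_*,h_\star$. Neither depends on $L$, $\omega$ or the state. The integer $K\ge4$ will be chosen first, and then $L_\star$.

\subsection{Linear estimates}\label{S.linear}
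Take a smooth kernel on $\R^4$, supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,K$. Let $(\tilde h,\tilde m)$ be the mollification of $(h,m)$ in $(t,x,\varrho)$ with this kernel at scale $1/\lambda$. It is defined for $s\le L+1$ and $\varrho$ near $\varrho_*$. Let $\tilde u,\tilde v$ be the associated velocities, and put $\Lambda_j=\Lambda+\|(\tilde h,\tilde m)\|_{C^j}$. Then
\begin{equation}\label{moll}
\begin{gathered}
\|(\tilde h-h,\tilde m-m)\|_{C^j}\lesssim\Lambda\lambda^{j-K}\quad\text{and}\quad\Lambda_j\lesssim\Lambda\qquad\text{for }j\le K,\\
\Lambda_j\lesssim\Lambda\lambda^j\qquad\text{for all }j.
\end{gathered}
\end{equation}
We call a function {\em tame} if, for each $k$, its derivatives of order at most $k$ are bounded by $C\Lambda_p^p$. Sums, products and derivatives of tame functions are tame. So are the reciprocals of tame functions bounded below by a positive constant.

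\begin{lemma}\label{L.pert}
Let $S_0(s,s')$ be the propagator of $y'=A(s)y$ on $[0,L+1]$. Assume $|S_0(s,s')|\le Q\,b(s)/b(s')$ for $s\ge s'$, with $b>0$. If $|E|\le\delta$ and $Q\delta(L+1)\le\frac12$, then the propagator $S$ of $A+E$ satisfies
\[
|S(s,s')|\le2Q\frac{b(s)}{b(s')},\qquad|(S-S_0)(s,s')|\le2Q^2\delta(L+1)\frac{b(s)}{b(s')}.
\]
\end{lemma}
\begin{proof}
Let $M$ be the supremum of $|S(s,s')|b(s')/b(s)$. The formula $S=S_0+\int S_0ES$ gives $M\le Q+Q\delta(L+1)M$, and then the second bound.
\end{proof}

Let $Y(t,a,\varrho)$ be the flow of $\tilde v$, with $Y(t_0,a,\varrho)=a$. Put $r=\Lambda^{-9}$ and
\[
\cT=\big\{(t,Y(t,a,\varrho),\varrho):\ 0\le s\le L+1,\ |a-X(t_0)|+|\varrho-\varrho_*|<2r\big\}.
\]
Let $\cT_0$ be the same set with ``$\le r$'' in place of ``$<2r$''. On $\cT$ we define
\[
D=\de_t+\tilde v\cdot\nabla,\qquad\varphi=e_2\cdot(a-X(t_0)),\qquad\xi=\nabla\varphi,
\]
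so that $D\varphi=0$ and $D\xi=-(\nabla\tilde v)^{\mathsf T}\xi$.

\begin{lemma}\label{L.tube}
On $\cT$ we have $|x-X(t)|\le\Lambda^{-5}$ and
\begin{equation}\label{close}
|\nabla\tilde v-\omega V|+|\nabla\tilde u-\omega G|\le2\omega L^{-12},\qquad|\xi-(e_2-se_1)|\lesssim L^{-9}.
\end{equation}
The derivatives of $Y$ and of its inverse $a(t,x,\varrho)$ are tame, and so are $\varphi$ and $|\xi|^{-2}$.
\end{lemma}
\begin{proof}
We have $\|(\tilde u,\tilde v)\|_{C^2}\lesssim\Lambda^3$ and $\|(\tilde u-u,\tilde v-v)\|_{C^1}\le\lambda^{-1/2}$. By \eqref{unstable}, the first bound in \eqref{close} holds as long as $|x-X(t)|\le\Lambda^{-5}$ and $|\varrho-\varrho_*|\le2r$. While $Y$ stays in this region, $y=Y-X$ satisfies
\[
\dot y=\omega(V+E)y+O(\Lambda^3r+\lambda^{-1/2}),\qquad|E|\le2L^{-12}.
\]
Since $V^2=0$, we have $e^{sV}=\Id+sV$. Lemma \ref{L.pert} applies with $b=1$ and $Q=2L$, and it shows that the propagator is $O(L)$. The time interval has length $O(L^3)$, so $|y|\lesssim L^4\Lambda^{-6}$. By continuity, $Y$ never leaves the region.

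The same lemma applies to the equation $y'=-(V+E)^{\mathsf T}y$, which is solved by $\xi$ and by $(\nabla_aY)^{-\mathsf T}$. It gives the bound on $\xi$, hence $|\xi|\ge\frac12$, and also $|(\nabla_aY)^{-1}|\lesssim L$.

Each derivative of $Y$ in $(a,\varrho)$ solves the linearized flow equation, with a source which is polynomial in the lower derivatives of $Y$ and in the derivatives of $\tilde v$. Time derivatives are given by the flow equation. Tameness follows by induction, and passes to the inverse map by the chain rule.
\end{proof}

The growth of the wave is measured by the weight
\[
\beta(s)=\exp\Big(-\int_s^L\frac{L-\sigma}{1+\sigma^2}\dd\sigma\Big).
\]
It increases on $[0,L]$, and
\begin{equation}\label{beta}
\begin{gathered}
\beta\le1,\qquad\beta(s)\ge\tfrac12\beta(s')\ \text{ if }s\ge s',\\
\beta(s)\ge\tfrac12\ \text{ if }|s-L|\le1,\qquad\beta(s)\le e^{-L/10}\ \text{ if }s\le1.
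\end{gathered}
\end{equation}
A {\em profile} is a smooth function of $(t,x,\varrho,\theta)\in\cT\times\R/2\pi\mathbb Z$ which vanishes when $(t,x,\varrho)\notin\cT_0$. It belongs to the class $\cS^j$ if, for each $k$, its derivatives of order at most $k$ are bounded by
\[
C\Lambda_p^p\,\lambda^{-j}\beta(s).
\]
The class $\cS^j$ is stable under differentiation, and under multiplication by tame functions or by elements of $\cS^0$. By Lemma \ref{L.tube}, it does not change if $a$ is used as a variable instead of $x$. Set
\[
\cL=D+(\nabla\tilde u)P_\xi,\qquad\mathbf b=Le_1-e_2,
\]
and denote by $\cL^{-1}g$ the solution of $\cL W=g$ which vanishes at $t_0$.

\begin{lemma}\label{L.ampl}
\begin{enumerate}
\item[(1)] The operator $\cL^{-1}$ maps $\cS^j$ into $\cS^j$, and preserves zero mean in $\theta$.
\item[(2)] There is $U\in\cS^0$, independent of $\theta$, with $\cL U=0$ and with the following properties along the curve $Y_*(t)=Y(t,X(t_0),\varrho_*)$ of the layer $\varrho_*$. First, $|U|\lesssim L$. Second, there are a time $t_+$ with $|\omega(t_+-t_0)-L|<\frac12$, a number $0<B\lesssim L^{73}$ and an orthonormal basis $(e_1^+,e_2^+)$ such that, at $t=t_+$,
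\begin{equation}\label{child}
B\,(P_\xi U)\otimes\xi=L^{72}e_2^+\otimes e_1^+,\qquad B\,U\otimes\xi=L^{72}(e_2^+-L^3e_1^+)\otimes e_1^+.
\end{equation}
\end{enumerate}
Both statements also hold for $\cL+E$, if $E$ is a tame matrix with $|E|\le2\omega L^{-12}$.
\end{lemma}
\begin{proof}
Put $\xi_0=e_2-se_1$ and $\zeta=e_1+se_2$. Then $P_{\xi_0}=\zeta\otimes\zeta/(1+s^2)$ and $G=-\mathbf b\otimes e_1$. By \eqref{close}, along each trajectory in $\cT$ the equation $(\cL+E)U=0$ reads
\[
\frac{{\rm d}U}{{\rm d}s}=\frac{\zeta\cdot U}{1+s^2}\,\mathbf b+O(L^{-8})U.
\]
First drop the last term. Since $\zeta\cdot\mathbf b=L-s$, one solution is $\beta(s)\mathbf b$. The solution equal to $U'$ at time $s'$ is
\[
U'+\mathbf b\int_{s'}^s\frac{\beta(s)}{\beta(\sigma)}\,\frac{\zeta(\sigma)\cdot U'}{1+\sigma^2}\dd\sigma.
\]
By \eqref{beta}, the propagator is $O(L^2)\beta(s)/\beta(s')$. Lemma \ref{L.pert}, with $Q\lesssim L^2$ and $\delta\lesssim L^{-8}$, gives the same bound for the exact propagator. It also shows that the two propagators differ by $O(L^{-3})\beta(s)/\beta(s')$.

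In the variables $(t,a,\varrho,\theta)$, the equation $(\cL+E)W=g$ is an ordinary differential equation with tame coefficients independent of $\theta$. Differentiating with respect to the parameters and applying Duhamel's formula proves (1) by induction on the order of differentiation. Time derivatives are read from the equation.

Let $U$ be the homogeneous solution with value $\beta(0)\mathbf b\,c(a,\varrho)$ at $t_0$. Here $c$ is a cutoff at scale $r$, supported in the initial section of $\cT_0$ and equal to one at $(X(t_0),\varrho_*)$. The same induction gives $U\in\cS^0$. Along $Y_*$ we have $U=\beta\mathbf b+O(L^{-2})$.

Let $n_1=\xi/|\xi|$, and let $n_2$ be the unit vector orthogonal to $\xi$ which is close to $\zeta/|\zeta|$. For $|s-L|\le\frac12$,
\[
U\cdot n_1=-\beta\frac{1+Ls}{\sqrt{1+s^2}}+O(L^{-2}),\qquad U\cdot n_2=\beta\frac{L-s}{\sqrt{1+s^2}}+O(L^{-2}).
\]
Thus $U\cdot n_2+L^{-3}U\cdot n_1$ is positive at $s=L-\frac12$ and negative at $s=L+\frac12$. Let $t_+$ be a time in between at which it vanishes, and let $e_i^+=n_i(t_+)$. At that time
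\[
U=(U\cdot e_2^+)(e_2^+-L^3e_1^+),\qquad U\cdot e_2^+=-L^{-3}U\cdot e_1^+\gtrsim L^{-2},\qquad|\xi|\gtrsim L.
\]
We take $B=L^{72}/(|\xi|\,U\cdot e_2^+)$.
\end{proof}

\subsection{Quasilinearization}\label{S.quasi}
For a profile $g$, let $g^\sharp$ be its value at
\begin{equation}\label{phase}
\theta=\lambda\varphi(t,x,\varrho)+\lambda^2(\varrho-\varrho_*),
\end{equation}
extended by zero in $(x,\varrho)$. Under this substitution, $\nabla$, $\de_t$ and $\de_\varrho$ correspond to
\[
\bD=\nabla+\lambda\xi\de_\theta,\qquad\bD_t=\de_t+\lambda(\de_t\varphi)\de_\theta,\qquad\bD_\varrho=\de_\varrho+(\lambda\de_\varrho\varphi+\lambda^2)\de_\theta,
\]
and $\bD_t+\tilde v\cdot\bD=D$. For $g\in\cS^j$, the derivatives of $g^\sharp$ of order at most $k$ are bounded by
\begin{equation}\label{sharp}
C\Lambda_p^p\,\lambda^{2k-j}\beta(s).
\end{equation}
The factor $\lambda^{2k}$ is absent if $g$ does not depend on $\theta$.

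Let $W\in\cS^0$ be an $\R^2$-valued profile with zero mean in $\theta$, and let $\de_\theta^{-1}$ denote the primitive with zero mean. We choose the potentials
\begin{equation}\label{ansatz}
\chi=\lambda^{-2}\,\frac{\tilde h}{|\xi|^2}\,\xi^\perp\cdot\de_\theta^{-1}W,\qquad\Theta=\lambda^{-8}\,\frac{\tilde h}{\kappa|\xi|^4}\,\xi\cdot\de_\theta^{-5}W.
\end{equation}
The profiles $h',m',\psi'$ are defined by the formulas of Lemma \ref{L.pot}, with bold derivatives. Let $v'$, $u'$ and $R$ be the profiles of the increments of $v$, $u$ and $\cF$ when $(h',m')$ is added to $(\tilde h,\tilde m)$.

We write $\cN(W)$ for any polynomial in $(\tilde h+h')^{-1}$ and in finitely many derivatives of $\de_\theta^{-5}W$, with tame coefficients, in which every monomial contains at least one such derivative. The number and the degree of the monomials do not depend on $L$ or $K$. As long as $\tilde h+h'\ge h_\star/2$ for the profiles involved,
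\begin{equation}\label{Lip}
\begin{gathered}
W_1,W_2\in\cS^0,\quad W_1-W_2\in\cS^j\\
\Longrightarrow\qquad\cN(W_1)\in\cS^0,\quad\cN(W_1)-\cN(W_2)\in\cS^j.
\end{gathered}
\end{equation}
This follows from the Leibniz rule and from $\beta\le1$.

\begin{lemma}\label{L.quasi}
With a different expression $\cN$ at each occurrence,
\begin{gather}
h'=\lambda^{-2}\cN(W),\qquad v'=\lambda^{-1}P_\xi W+\lambda^{-2}\cN(W),\qquad u'=\lambda^{-1}W+\lambda^{-2}\cN(W),\label{incr}\\
R=\lambda^{-1}\cL W+\lambda^{-2}\cN(W).\label{res}
\end{gather}
\end{lemma}
\begin{proof}
The leading parts of $\bD\cdot\bD$ and $\bD_\varrho^2$ are $\lambda^2|\xi|^2\de_\theta^2$ and $\lambda^4\de_\theta^2$. Also $\bD_t\bD\bD_\varrho^2$ contains at most six powers of $\lambda$. Hence
\begin{gather*}
h'=\lambda^{-2}\frac{\tilde h}{\kappa|\xi|^2}\,\xi\cdot\de_\theta^{-1}W+\lambda^{-3}\cN(W),\\
m'=\lambda^{-1}\tilde hP_\xi W+\lambda^{-2}\cN(W),\qquad\psi'=\lambda^{-6}\cN(W),
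\end{gather*}
and these three remainders are linear in $W$. In particular $\kappa\bD h'=\lambda^{-1}\tilde h(\Id-P_\xi)W+\lambda^{-2}\cN(W)$. Now \eqref{incr} follows from
\[
v'=\frac{m'-h'\tilde v}{\tilde h+h'},\qquad u'=v'+\kappa\,\frac{\bD h'-h'\nabla\ln\tilde h}{\tilde h+h'}.
\]
Finally,
\[
R=Du'+(\nabla\tilde u)v'+(v'\cdot\nabla)u'+\lambda(v'\cdot\xi)\de_\theta u'+\bD\psi'.
\]
The operators $D$, $\nabla$ and $\de_\theta$ preserve expressions of type $\cN$. Since $\xi\cdot P_\xi W=0$, we have $v'\cdot\xi=\lambda^{-2}\cN(W)$. The last three terms are therefore of the form $\lambda^{-2}\cN(W)$, and the first two give \eqref{res}.
\end{proof}

\subsection{Construction of one wave; proof of Proposition \ref{P.step}}\label{S.wave}

\noindent{\em Step 1: the profile.} Let $\cN$ now be the expression in \eqref{res}. Write $\langle\cdot\rangle$ for the mean in $\theta$, and $\cN^\circ=\cN-\langle\cN\rangle$. With $U$ and $B$ from Lemma \ref{L.ampl}, define
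\[
W_0=B\,U\sin\theta,\qquad W_{j+1}=W_0-\lambda^{-1}\cL^{-1}\cN^\circ(W_j)\qquad(0\le j<2N).
\]
These profiles have zero mean. By Lemma \ref{L.ampl} and \eqref{Lip}, induction gives $W_j\in\cS^0$ and $W_{j+1}-W_j\in\cS^{j+1}$. Let $\gamma$ be a smooth function with $\gamma=0$ on $(-\infty,\frac12]$ and $\gamma=1$ on $[1,\infty)$. We set $W=\gamma(s)W_{2N}$, and we take as potentials the functions $\Theta^\sharp,\chi^\sharp$ given by \eqref{ansatz}. Their support is as stated, by Lemma \ref{L.tube}.

Apart from the proof of (c), we only estimate derivatives of order at most $N+3$ of finitely many functions. Only finitely many integers $p$ occur in these estimates, and we take $K$ larger than all of them. For these $p$, \eqref{moll} gives $\Lambda_p\lesssim\Lambda$. In particular $|h'|\lesssim\Lambda^p\lambda^{-2}$ at each stage of the induction, which justifies the condition $\tilde h+h'\ge h_\star/2$ in \eqref{Lip}. For arbitrary $p$ we have $\Lambda_p\lesssim\lambda^{p+1}$, and \eqref{sharp} then proves (c).

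\medskip\noindent{\em Step 2: the residual.} For $s\ge1$, \eqref{res} and the definition of $W_{2N}$ give
\[
R=\lambda^{-2}\langle\cN(W_{2N})\rangle+\lambda^{-2}\big(\cN^\circ(W_{2N})-\cN^\circ(W_{2N-1})\big).
\]
The first term is in $\cS^2$ and does not depend on $\theta$. The second is in $\cS^{2N+2}$. For $s\le1$ we only use $R\in\cS^0$ and $\beta\le e^{-L/10}$. By \eqref{sharp},
\begin{equation}\label{Rbound}
\|R^\sharp\|_{C^N}\lesssim\Lambda^p\big(\lambda^{-2}+\lambda^{2N}e^{-L/10}\big)\le\lambda^{-1}.
\end{equation}

\medskip\noindent{\em Step 3: removing the mollification.} From now on we omit the symbol $\sharp$. By \eqref{sharp}, we have $\|(h',m')\|_{C^{N+3}}\le\lambda^{2N+7}$. The quantities $\cA$, $u$ and $v$ are polynomials in $1/h$ and in the derivatives of $(h,m)$ of order at most two. Hence, in $C^N(\cT)$, their values at $(h+h',m+m')$ and at $(\tilde h+h',\tilde m+m')$ differ by at most
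\[
C\lambda^p\|(\tilde h-h,\tilde m-m)\|_{C^{N+3}}\lesssim\lambda^{p+N+4-K}.
\]
The same is true of their values at $(h,m)$ and $(\tilde h,\tilde m)$. We take $K$ so large that this is at most $\lambda^{-2}$. The increment $\psi'$ does not depend on the background, and all increments vanish outside $\cT_0$. So \eqref{Rbound} and \eqref{incr} prove (b).

Since $W-W_0\in\cS^1$ for $s\ge1$, we also obtain, on $\cT\cap\{s\ge1\}$ and with $\theta$ given by \eqref{phase},
\begin{gather}
|v_+-\tilde v|\lesssim\Lambda^p\lambda^{-1},\qquad|\xi\cdot(v_+-\tilde v)|\lesssim\Lambda^p\lambda^{-2},\label{drift}\\
\begin{aligned}
\nabla v_+&=\nabla\tilde v+B\cos\theta\,(P_\xi U)\otimes\xi+O(\Lambda^p\lambda^{-1}),\\
\nabla u_+&=\nabla\tilde u+B\cos\theta\,U\otimes\xi+O(\Lambda^p\lambda^{-1}).
\end{aligned}\label{grad}
\end{gather}

\medskip\noindent{\em Step 4: the new centre.} The interval $I_+=[t_+,t_++(L^3+2)L^{-72}]$ has length at most $2L^{-69}$. As $\omega\le L^{24}$, it lies in $\{1\le s\le L+1\}$. Let $X_+$ be the trajectory of $v_+$ in the layer $\varrho_*$ with $X_+(t_+)=Y_*(t_+)$. Along it, the label $a$ and the phase $\theta$ satisfy
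\[
\dot a=(\nabla a)(v_+-\tilde v),\qquad\dot\theta=\lambda\,\xi\cdot(v_+-\tilde v),\qquad a(t_+)=X(t_0),\qquad\theta(t_+)=0.
\]
By \eqref{drift}, $|a-X(t_0)|+|\theta|\lesssim\Lambda^p\lambda^{-1}$ on $I_+$. This is much smaller than $r$, so $X_+$ stays in $\cT_0$ and $|X_+-X|\le1/L$.

In \eqref{grad}, evaluated along $X_+$, we may therefore replace $\cos\theta$ by $1$ and evaluate $U$ and $\xi$ along $Y_*$, at a cost $O(\Lambda^p\lambda^{-1})$. Along $Y_*$,
\[
|\dot U|\lesssim\omega L|U|,\qquad|\dot\xi|\lesssim\omega|\xi|,\qquad B|U||\xi|\lesssim L^{75}.
\]
The two matrices in \eqref{child} thus vary on $I_+$ by at most $CL^{25}L^{75}L^{-69}=CL^{31}$. Moreover $|\nabla\tilde u|+|\nabla\tilde v|\lesssim L^{25}$ on $\cT$. So \eqref{unstable} holds for the new state, with parameters $(L^3,L^{72})$ and with an error $O(L^{31})$. The error allowed is $L^{72}(L^3)^{-12}=L^{36}$. This proves (a), and the proposition. \qed

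\subsection{Proof of Theorem \ref{T.H}}\label{S.iteration}
We may assume that $N\ge1$ and that $\varepsilon$ is smaller than $h_\star$ and than the distance from $\varrho_*$ to $\{\rho_0,\rho_1\}$.

\medskip\noindent{\em The first state.} Let $L_0$ be large, $\omega_0=L_0^{-2}$, $t_0=1$ and $y=x-t\bar u(\varrho_*)$. Let $c(y,\varrho)$ be a cutoff supported in $|y|+|\varrho-\varrho_*|<\varepsilon$ and equal to one near $(0,\varrho_*)$. We add to $(\bar h,\bar h\bar u)$ the perturbation \eqref{pot} with
\[
\Theta=-\gamma(t)\,c\,\frac{\bar h(\varrho_*)\omega_0L_0}{48\kappa}\,y_1^4(\varrho-\varrho_*)^2,\qquad\chi=\gamma(t)\,c\,\frac{\bar h(\varrho_*)\omega_0}{2}\,y_1^2.
\]
For $t\ge1$, $\varrho=\varrho_*$ and small $y$, the resulting state $(h_0,m_0)$ satisfies
\[
v_0=\bar u(\varrho_*)+\omega_0y_1e_2+O(|y|^2),\qquad\kappa\nabla\ln h_0=-\omega_0L_0\,y_1e_1+O(|y|^2),
\]
where $(e_1,e_2)$ is the canonical basis. It is therefore $(L_0,\omega_0)$-unstable at $t_0$, with centre $X_0(t)=t\bar u(\varrho_*)$ and with no error in \eqref{unstable}. The perturbation and the force $\cF[h_0,m_0]$ are $O(1/L_0)$ in each $C^k$. In particular \eqref{hyp} holds when $L_0$ is large.

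\medskip\noindent{\em The iteration.} We apply Proposition \ref{P.step} repeatedly. This gives states $(h_n,m_n)$ which are $(L_n,\omega_n)$-unstable at times $t_n$, with centres $X_n$, where $L_{n+1}=L_n^3$ and $\omega_n=L_n^{24}$ for $n\ge1$. Let us check that \eqref{hyp} persists, and that the order at which the proposition is applied can be made to tend to infinity.

The bound $h_n\ge h_\star$ follows from (b), because $\sum1/L_n\le2/L_0$. Increasing $L_\star$ if necessary, we may assume that
\[
\exp(L^{1/3})+C_K\exp(C_KL^{1/2})\le e^L\qquad\text{for }L\ge L_\star.
\]
Since $L_{n+1}^{1/3}=L_n$, (c) shows that \eqref{hyp} persists for as long as we keep the same order.

Suppose that we keep an order $N'$ from step $n_0$ on, and let $K'$ be the integer associated with $N'+1$. By (c), and since $L_j^{1/2}\le L_n^{1/6}$ for $j<n$,
\[
\|(h_n,m_n)\|_{C^{K'}}\le\|(h_{n_0},m_{n_0})\|_{C^{K'}}+Cn\exp(CL_n^{1/6}).
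\]
For large $n$ this is less than $\exp(L_n^{1/3})$, and $L_n$ exceeds the threshold associated with $N'+1$. After finitely many steps we can thus switch to the order $N'+1$. Starting from the order $N$, we obtain orders $N_n\ge N$ with $N_n\to\infty$.

\medskip\noindent{\em The limit.} The intervals $[t_n,t_n+(L_n+2)/\omega_n]$ are nested and their lengths tend to zero. So $t_n$ increases to a finite limit $T$, and all the states are defined up to $T$. They agree with $(h_n,m_n)$ for $t\le t_n$ from the $n$-th on. They therefore define a smooth solution of \eqref{H} on $[0,T)$, with force
\[
f=\cF[h_0,m_0]+\sum_{n\ge0}\big(\cF[h_{n+1},m_{n+1}]-\cF[h_n,m_n]\big).
\]
Each term is smooth on $[0,T]\times\overline\Omega$, and the $n$-th term has $C^{N_n}$ norm at most $1/L_n$. The series converges in every $C^k$, and $\|f\|_{C^N}\lesssim1/L_0$.

For $L_0$ large, (b) gives (ii). The supports of the potentials and the bounds $|X_{n+1}-X_n|\le1/L_n$ give (i). As the velocities $v_n$ are uniformly bounded, these supports shrink to the point $(T,x_*,\varrho_*)$, where $x_*=\lim X_n(T)$. Away from that point the solution is locally a finite sum of smooth functions. Finally, \eqref{unstable} gives $\|\nabla u(t_n)\|_{L^\infty}\ge\frac12L_n^{25}$ for $n\ge1$. This proves (iii). \qed

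\section{The non-hydrostatic system}\label{S.nonhydro}

We now prove Theorem \ref{T.NH}. A state is a triple $(h,m,\Pi)$, with $(h,m)$ as before and $\Pi$ vanishing near $\varrho=\rho_0$. The functions $\eta$ and $w$ are determined by $(h,m)$. The force $\cF$ is now the pair formed by the left-hand sides of the two momentum equations in \eqref{NH}. Set
\begin{gather*}
q=\nabla w-(\nabla u)^{\mathsf T}\nabla\eta=\nabla\de_t\eta+(u\cdot\nabla)\nabla\eta-\kappa\nabla\Delta\eta,\\
\mathfrak e=|\nabla\eta|\big(|D_t\nabla\eta|+|q|\big).
\end{gather*}
We add to Definition \ref{D.unstable} the condition
\begin{equation}\label{extra}
\mathfrak e\le\omega L^{-12}\quad\text{along the centre.}
\end{equation}
The first state of Section \ref{S.iteration}, with $\Pi=0$, satisfies it because $\nabla\eta$ vanishes along $X_0$. Its force is still $O(1/L_0)$ in each $C^k$. It therefore suffices to prove Proposition \ref{P.step} in this setting, with $\Pi$ included in the norms in \eqref{hyp} and (c), and with an increment $\Pi'$ supported like the potentials.

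\subsection{Quasilinearization}
We mollify $\eta$ and $\Pi$ together with $(h,m)$, and we include them in $\Lambda_j$. Lemma \ref{L.tube} is unchanged. The function $\tilde{\mathfrak e}$ has Lipschitz constant $O(\Lambda^4)$, so \eqref{extra} gives $\tilde{\mathfrak e}\le2\omega L^{-12}$ on $\cT$.

We keep \eqref{ansatz}, introduce a scalar profile $Z\in\cS^0$ with zero mean, and set
\[
\Pi'=\lambda^{-3}\varrho\,\tilde h\,\de_\theta^{-1}Z.
\]
Expressions of type $\cN$ may now involve $\de_\theta^{-1}Z$ as well, and \eqref{Lip} holds for pairs $(W,Z)$. By Lemma \ref{L.pot}, $\eta'=-\bD\cdot\bD\,\bD_\varrho\Theta=\lambda^{-4}\cN$. Together with \eqref{incr}, this yields
\[
w'=\lambda^{-1}\nabla\tilde\eta\cdot W+\lambda^{-2}\cN,\qquad\bD\Pi'=\lambda^{-2}\cN,\qquad\bD_\varrho\Pi'=\lambda^{-1}\varrho\,\tilde hZ+\lambda^{-2}\cN.
\]
The increment of $D_tw$ is $Dw'+v'\cdot\nabla\tilde w+(v'\cdot\bD)w'$. Its last term is of the form $\lambda^{-2}\cN$, because $v'\cdot\xi$ is. Consequently \eqref{res} becomes
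\[
R=\lambda^{-1}\mathcal M(W,Z)+\lambda^{-2}\cN(W,Z),\qquad
\mathcal M(W,Z)=\begin{pmatrix}\cL W+\mu Z\nabla\tilde\eta\\ D(\nabla\tilde\eta\cdot W)+\nabla\tilde w\cdot P_\xi W-Z\end{pmatrix}.
\]

\subsection{Construction of one wave}
Consider the equation $\mathcal M(W,Z)=(g_1,g_2)$. Its second component reads
\begin{equation}\label{Z}
Z=\nabla\tilde\eta\cdot\cL W+(D\nabla\tilde\eta)\cdot W+\tilde q\cdot P_\xi W-g_2.
\end{equation}
Put $J=(\Id+\mu\nabla\tilde\eta\otimes\nabla\tilde\eta)^{-1}$, a tame matrix of norm at most one. Inserting \eqref{Z} in the first component gives
\[
(\cL+E)W=J(g_1+\mu g_2\nabla\tilde\eta),\qquad E=\mu\,J\nabla\tilde\eta\otimes\big(D\nabla\tilde\eta+P_\xi\tilde q\big).
\]
The matrix $E$ is tame and $|E|\le\tilde{\mathfrak e}\le2\omega L^{-12}$, so Lemma \ref{L.ampl} applies to $\cL+E$. Thus $\mathcal M$ has a right inverse which preserves $\cS^j$ and zero mean. Moreover $\mathcal M(W_0,Z_0)=0$, where $W_0=BU\sin\theta$ is built from the solution $U$ of $(\cL+E)U=0$, and $Z_0$ is given by \eqref{Z} with $g_2=0$.

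Steps 1 and 2 of Section \ref{S.wave} use only these two facts and \eqref{Lip}. They apply to the pair $(W,Z)$. Step 3 applies because $\cF-(\nabla\psi,0)$ is a polynomial in $1/h$ and in the derivatives of $(h,\eta,m,\Pi)$ of order at most three, with coefficients smooth in $\varrho$. Step 4 is unchanged.

It remains to check \eqref{extra} for the new state. The derivatives of $\eta'$ in $(t,x)$ of order at most three are $O(\Lambda^p\lambda^{-1})$, and so are $u_+-\tilde u$ and $v_+-\tilde v$. Hence $\mathfrak e_+\le3\omega L^{-12}\le L^{36}$ on $\cT$, and in particular along $X_+$. This proves the proposition, and Section \ref{S.iteration} yields Theorem \ref{T.NH}. \qed

\section{Planar flows}\label{S.planar}

We prove Theorem \ref{T.planar}. Let $d=1$ and put $\ell=\ln(h/\bar h)$, $\check u=u-\bar u$ and $\check v=v-\bar u$.

\subsection{Small-time well-posedness}
Mass conservation reads $D_t\ell=-\de_xv$. It implies $D_t\de_x\ell=-h^{-1}\de_x(h\de_xv)$, and hence
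\begin{equation}\label{veq}
hD_tv-\kappa\de_x(h\de_xv)=h(f-\de_x\psi).
\end{equation}
Since $\kappa\de_x\ell=u-v$, solutions of \eqref{H} satisfy
\begin{equation}\label{triple}
\begin{gathered}
\de_t\ell+v\de_x\ell=-\de_xv,\qquad\de_tu+v\de_xu=f-\de_x\psi,\\
\de_tv+(2v-u)\de_xv-\kappa\de_x^2v=f-\de_x\psi,
\end{gathered}
\end{equation}
where
\begin{equation}\label{psix}
\de_x\psi=\frac1\kappa\int_{\rho_0}^{\rho_1}\min\Big(1,\frac{\varrho'}\varrho\Big)\big(h(\check u-\check v)\big)(\cdot,\varrho')\dd\varrho'.
\end{equation}
Conversely, regard \eqref{triple}--\eqref{psix} as a system for $\mathcal U=(\ell,\check u,\check v)$. Then $\sigma=u-v-\kappa\de_x\ell$ solves $\de_t\sigma+\de_x(v\sigma)=0$. It remains zero if it is zero initially, and we recover \eqref{H}.

The system consists of two transport equations and one transport-diffusion equation. The term \eqref{psix} has order zero, and the source $\de_xv$ is absorbed by the diffusion. For integers $k\ge2$, the usual commutator and composition estimates \cite{BCD} give, in each layer,
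\[
\frac{\rm d}{{\rm d}t}\|\mathcal U\|_{H^k_x}^2+\kappa\|\de_xv\|_{H^k_x}^2\le C(\mathcal K)\Big(\sup_\varrho\|\mathcal U\|_{H^k_x}^2+\|f\|_{H^k_x}^2\Big),\qquad\mathcal K=\|(\mathcal U,\de_x\mathcal U)\|_{L^\infty(\Omega)}.
\]
The Picard iterates obtained by freezing the transport velocities and $\de_x\psi$ are thus bounded in $L^\infty_\varrho H^k_x$ for a short time, and they contract in $L^\infty_\varrho L^2_x$. This gives a unique local solution. It persists in all these spaces as long as $\mathcal K$ is bounded.

Regularity in $\varrho$ persists on the same interval. Indeed, difference quotients in $\varrho$ solve a linear system with the same principal part and with coefficients smooth in $x$. The quotient of $\de_x\psi$ is a bounded source, because $\varrho\psi$ is obtained from $h$ by two integrations in $\varrho$. The same energy estimate bounds these quotients, and one proceeds by induction on their order.

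It remains to bound $\mathcal K$ on the intersection of the existence interval with $[0,T]$. Below, constants depend on $T$, the data and $f$.

\subsection{A priori energy estimates}
For $0\le\sigma\le\rho_1$ let $\check\eta(\sigma)=\int_{\max(\sigma,\rho_0)}^{\rho_1}(h-\bar h)\dd\varrho$. Then $\varrho\,\de_x\psi=\int_0^\varrho\de_x\check\eta\dd\sigma$. Define
\[
\mathcal P=\frac12\int_0^{\rho_1}\|\check\eta\|_{L^2_x}^2\dd\sigma,\qquad\mathcal D=\int_0^{\rho_1}\|\de_x\check\eta\|_{L^2_x}^2\dd\sigma,\qquad\mathcal R=\int_\Omega\varrho\,\bar u\,(h-\bar h)\,\de_x\psi.
\]
Mass conservation and $h\check v=h\check u-\kappa\de_xh$ give
\[
\dot{\mathcal P}=\int_\Omega\varrho h\check v\,\de_x\psi+\mathcal R=\int_\Omega\varrho h\check u\,\de_x\psi-\kappa\mathcal D+\mathcal R.
\]
To estimate $\mathcal R$, write $h-\bar h=-\de_\varrho\check\eta$ and integrate by parts in $\varrho$. The terms containing $\check\eta\,\de_x\check\eta$ have zero integral in $x$. What remains is $\int_\Omega\varrho\,\bar u'\,\check\eta\,\de_x\psi$, so that $|\mathcal R|\lesssim(\mathcal P\mathcal D)^{1/2}$.

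In each layer put $S=\int_\R(h\ell-h+\bar h)\dd x$. Then
\[
\dot S=\frac1\kappa\int_\R h\check v(\check u-\check v)\dd x,\qquad\big\|\sqrt h-\sqrt{\bar h}\big\|_{L^2_x}^2\le S.
\]
We test the equation for $u$ against $\varrho h\check u$ and \eqref{veq} against $\varrho\check v$. The functional
\[
\mathcal E=\frac12\int_\Omega\varrho h(\check u^2+\check v^2)+2\mathcal P+\int_{\rho_0}^{\rho_1}S\dd\varrho
\]
then satisfies
\[
\dot{\mathcal E}+\kappa\mathcal D+\kappa\int_\Omega\varrho h(\de_xv)^2=2\mathcal R+\int_\Omega\varrho h(\check u+\check v)f+\frac1\kappa\int_\Omega h\check v(\check u-\check v).
\]
As $\int_\R hf^2\dd x\lesssim1+S$, the right-hand side is at most $\frac\kappa2\mathcal D+C(1+\mathcal E)$. By Gronwall's lemma,
\begin{equation}\label{energy}
\sup_t\mathcal E+\iint h(\de_xv)^2\dd x\dd\varrho\dd t\le C.
\end{equation}

\subsection{Large-time existence; proof of Theorem \ref{T.planar}}
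In each layer let $I=\int_\R(\de_xh)^2/h\dd x=\kappa^{-2}\int_\R h(\check u-\check v)^2\dd x$. The embedding $H^1(\R)\subset L^\infty(\R)$, applied to $\sqrt h-\sqrt{\bar h}$, gives $\|h\|_{L^\infty_x}\lesssim1+S+I$. The embedding $W^{1,1}\subset L^\infty$ on intervals of length one gives
\[
\|h\check v\|_{L^\infty_x}\lesssim\|h\|_{L^\infty_x}^{1/2}\big(\|\sqrt h\,\check v\|_{L^2_x}+\|\sqrt h\,\de_xv\|_{L^2_x}\big)+I^{1/2}\|\sqrt h\,\check v\|_{L^2_x}.
\]
We integrate in $\varrho$ and use \eqref{energy}. It follows that $\int\|h\|_{L^\infty_x}\dd\varrho$ is bounded, and that $b(t)=\int\|h\check v\|_{L^\infty_x}\dd\varrho$ is bounded in $L^2_t$. By \eqref{psix},
\[
\|\de_x\psi\|_{L^\infty(\Omega)}\lesssim\|\check u\|_{L^\infty(\Omega)}+b(t).
\]
Integrating the equation for $u$ along characteristics and applying Gronwall's lemma, we bound $u$ in $L^\infty$. Then $\de_x\psi$ is bounded in $L^2_tL^\infty(\Omega)$, and the maximum principle for the last equation in \eqref{triple} bounds $v$. Hence $\de_x\ell=(u-v)/\kappa$ is bounded, and by \eqref{psix} so is $\de_x\psi$.

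The equation for $v$ is now a heat equation with bounded drift and bounded source. In each layer, Duhamel's formula gives
\[
\|\de_xv(t)\|_{L^\infty_x}\le C+C\int_0^t(t-t')^{-1/2}\big(1+\|\de_xv(t')\|_{L^\infty_x}\big)\dd t',
\]
which bounds $\de_xv$. The equation $D_t\ell=-\de_xv$ then bounds $\ell$, so that $h$ is bounded above and below. Finally,
\[
D_t\de_xu=-\de_xv\,\de_xu+\de_xf-\de_x^2\psi,\qquad\|\de_x^2\psi\|_{L^\infty(\Omega)}\lesssim1+\|\de_xu\|_{L^\infty(\Omega)},
\]
where the inequality follows by differentiating \eqref{psix}. A last application of Gronwall's lemma bounds $\de_xu$. Thus $\mathcal K$ is bounded on bounded time intervals, and the solution is global. \qed

\end{document}
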